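\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\title[The least curvature allowed by a metric]{Generic $C^2$ submanifolds have the least curvature allowed by their metric}
\author{Claude}
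\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53C24, 35J96}
\keywords{Isometric immersions, normal curvature, mean curvature,
Monge--Amp\`ere operator, negative type inequalities}
\begin{document}
\begin{abstract}
Let $F$ be a generic $C^2$ immersion of a manifold of dimension at least
two into a Euclidean space of any dimension. We prove that no $C^2$
isometric immersion of an open piece into a Hilbert space has smaller
normal curvature than $F$ at any point or in any direction. Hence the
induced metric determines the whole second fundamental form of $F$.
We also compute the least normal curvature with which a metric can be
realized, by an exact formula involving only distances between finitely
many points. For a smooth closed manifold, the formula gives the optimal
curvature in Nash's embedding theorem. For a complete manifold with Ricci
curvature bounded below, its finiteness characterizes the existence of an
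isometric immersion into Hilbert space with bounded mean curvature.
Cheng's negative answer to Yau's Problem~52 follows by perturbing a cylinder.
\end{abstract}
\maketitle

\section{Introduction}

The Gauss equation expresses certain quadratic combinations of the second
fundamental form through the induced metric. In high codimension one
expects the metric to determine nothing more. This paper shows that the
metric of a generic $C^2$ submanifold determines its entire second
fundamental form, whatever the codimension. It also gives an intrinsic
formula for the least curvature with which a metric can be realized.

Throughout, $M$ is a smooth connected manifold of dimension $n\ge2$, and
$\Hil$ denotes a real Hilbert space, possibly of finite dimension. A map
is $C^{1,1}$ if its derivative is locally Lipschitz. A $C^{1,1}$ immersion
$F:M\to\Hil$ has a second fundamental form $A_F$ and a mean curvature
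vector $H_F=n^{-1}\tr A_F$ almost everywhere. We put
\[
 \kappa(F)=\esssup_{M}\ \max_{|v|=1}|A_F(v,v)|,\qquad
 G_F(v_1,v_2,v_3,v_4)=\ip{A_F(v_1,v_2)}{A_F(v_3,v_4)}.
\]
At each point, $G_F$ determines $A_F$ up to a linear isometry of the span
of its values. The $C^2$ immersions $M\to\R^q$ form a Baire space in the
Whitney $C^2$ topology \cite[Chapter~2]{Hirsch}.

\begin{theorem}\label{thm:main}
For every $q>n$, there is a residual set $\G(M,q)$ of $C^2$ immersions
$M\to\R^q$ with the following property. Let $F\in\G(M,q)$, let
$U\subset M$ be open, and let $F':U\to\Hil$ be a $C^{1,1}$ immersion
inducing the same metric as $F$. Then
\begin{equation}\label{eq:main}
 |A_F(V,V)|(x)\le\lim_{r\to0}\ \esssup_{B(x,r)}|A_{F'}(V,V)|
\end{equation}
for every $x\in U$ and every continuous vector field $V$. In particular,
if $F'$ is $C^2$, then
\[
 |A_F(v,v)|\le|A_{F'}(v,v)|\qquad\text{for every }v\in TU.
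\]
\end{theorem}

Normal curvatures can always be raised, by rolling up the ambient space.
The theorem says that generically they cannot be lowered, even on a small
piece and with infinitely many extra dimensions. For instance, a generic
$C^2$ perturbation of a tightly rolled cylinder is almost flat
intrinsically, yet it cannot be unrolled at all.

\begin{corollary}\label{cor:egregium}
Let $F\in\G(M,q)$, and let $F':U\to\Hil$ be a $C^2$ immersion inducing the
same metric. Then $|H_F|\le|H_{F'}|$ on $U$, and equality holds at a point
exactly when $G_F=G_{F'}$ there. Thus $G_F$ is determined by the induced
metric. In particular, elements of $\G(M,q)$ and $\G(M,q')$ that induce the
same metric have the same tensor $G$.
\end{corollary}

The classical results in which the metric determines the second
fundamental form require a bound on the codimension
\cite{Allendoerfer,BBG}. No such bound appears here. The regularity class
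is essential, since the analogue of Theorem~\ref{thm:main} in the
$C^\infty$ topology is false; see Remark~\ref{rem:smooth}.

The second theorem computes the least curvature. For a metric space
$(X,d)$, let $\K(X)\in[0,\infty]$ be the infimum of the numbers $k\ge0$
such that
\begin{equation}\label{eq:K}
 \sum_{i,j}P_{ij}\,d(x_i,x_j)^2\le
 \frac{k^2}{12}\sum_{i,j}\max\{P_{ij},0\}\,d(x_i,x_j)^4
\end{equation}
for all finite families $x_i\in X$ and all positive semidefinite symmetric
matrices $P$ whose rows sum to zero.

\begin{theorem}\label{thm:formula}
Let $g$ be a $C^1$ Riemannian metric on $M$, with its distance function.
\begin{enumerate}
\item[(a)] If $g$ is complete, then $\K(M)$ is the minimum of $\kappa(F)$
over all $C^{1,1}$ isometric immersions into Hilbert spaces, with
$\min\varnothing=\infty$.
\item[(b)] If $M$ is closed and $g$ is smooth, then $\K(M)$ is the infimum
of $\kappa(F)$ over all smooth isometric embeddings into
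finite-dimensional Euclidean spaces.
\item[(c)] If $g$ is induced by $F\in\G(M,q)$, then, at every $x\in M$,
\[
 \max_{v\in T_xM,\ |v|=1}|A_F(v,v)|=\lim_{r\to0}\K(B(x,r)).
\]
\end{enumerate}
\end{theorem}

These questions are motivated by Yau's Problem~52 \cite[p.~681]{Yau}. It
asks whether a complete manifold with bounded Ricci curvature and positive
injectivity radius embeds isometrically with bounded mean curvature.
Cheng gave counterexamples, one with unbounded full curvature
\cite{ChengRicci} and one with bounded full curvature \cite{Cheng}.
Under bounds on all derivatives of curvature and a volume growth condition,
Petrunin constructed embeddings with a uniformly thick tubular
neighborhood \cite{Petrunin}. For Hilbert targets, we obtain a condition
that is both necessary and sufficient.

\begin{corollary}\label{cor:yau}
A smooth complete manifold with scalar curvature bounded below has a
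$C^{1,1}$ isometric immersion into a Hilbert space with bounded mean
curvature if and only if $\K(M)<\infty$.
\end{corollary}

Section~\ref{sec:scope} also recovers the counterexample of \cite{Cheng}
from a smooth version of Theorem~\ref{thm:main}. The least normal curvature
of immersions into a ball has been studied by Gromov \cite{Gromov} and by
Chodosh and Li \cite{ChodoshLi}, among others. In our problem the metric is
prescribed and the image is unconstrained.

We now describe the proof of Theorem~\ref{thm:main}. For a map $u$ from a
planar domain to $\Hil$, set
\[
 \Det D^2u=\ip{u_{xx}}{u_{yy}}-|u_{xy}|^2.
\]
If $u$ is $C^{1,1}$, mollification gives the distributional identity
\begin{equation}\label{eq:weak}
 \Det D^2u=\partial_x\partial_y\ip{u_x}{u_y}
 -\tfrac12\partial_y^2|u_x|^2-\tfrac12\partial_x^2|u_y|^2,
\end{equation}
the very weak form of the Hessian determinant \cite{Iwaniec}. Isometric
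maps therefore have the same $\Det D^2$.

Suppose that $F'$ bends less than $F$ in the $y$-direction, and add to $F$
an oscillation in $x$. To reproduce the resulting curvature, $F'$ must
oscillate with larger amplitude, so the mean of $|F'_{xx}|^2-|F_{xx}|^2$
increases. This step cannot simply be repeated, because $F_{xx}$ would
leave its permitted range. A second, strongly anisotropic oscillation moves
$F_{xx}$ back by an amount of order $\varepsilon^2$. An estimate on thin
rectangles shows that this loses arbitrarily little of the gain, relative
to the distance moved. Alternating the two steps makes $F'_{xx}$ unbounded.

The principle of forcing a convex quantity to grow along lines at
successive scales is due to Burago and Kleiner \cite{BK}; see also
McMullen \cite{McMullen}. It was developed for Jacobian equations in
\cite{DKK,Takac} and applied to isometric immersions in \cite{Cheng}.
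The obstruction in \cite{Cheng} is a curvature density with no
representation of small cost as a sum of Jacobians. Our densities do have
such representations, since they come from an immersion. The obstruction
here is a comparison of two realizations with the sharp constant one.
Theorem~\ref{thm:formula}(a) is softer. It combines Schoenberg's
description of Euclidean distances \cite{Schoenberg} with the duality
argument of Linial, London and Rabinovich \cite{LLR}.

Section~\ref{sec:analytic} contains the analytic obstruction, and
Section~\ref{sec:generic} applies it to immersions.
Section~\ref{sec:formula} proves the distance formula.
Section~\ref{sec:scope} treats smooth metrics and states what remains open.

\section{A Monge--Amp\`ere obstruction}\label{sec:analytic}

Let $Q=(0,1)^2$, with points $z=(x,y)$. The notation $|D^2u|\le\Lambda$
means that $u$ is $C^{1,1}$ and that each second partial derivative has
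norm at most $\Lambda$ almost everywhere. All rectangles have sides
parallel to the axes.

\begin{proposition}\label{prop:obstruction}
Let $B=\left(\begin{smallmatrix}\mu_0&\nu\\ \nu&b\end{smallmatrix}\right)$
be a real matrix, and let $0<m<b$, $c_0\in\R$ and $\Lambda,\delta>0$.
There is $w\in C_c^\infty(Q)$ with $|D^2w|\le\delta$ such that no map
$u:Q\to\Hil$, into any Hilbert space, satisfies
\begin{equation}\label{eq:solution}
 |D^2u|\le\Lambda,\qquad |u_{yy}|\le m,\qquad
 \Det D^2u=c_0+\det(B+D^2w)
\end{equation}
almost everywhere.
\end{proposition}

We call a map satisfying \eqref{eq:solution} a \emph{solution for $w$}.
The first lemma allows us to take limits of solutions whose targets vary.

\begin{lemma}\label{lem:compact}
Let $D\subset\R^n$ be bounded, open and convex. Suppose that
$u_j:D\to\Hil_j$ satisfy $|D^2u_j|\le\Lambda$, and that $u_j$ and $Du_j$
are bounded at one point. After passing to a subsequence, there is a
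$C^{1,1}$ map $u:D\to\Hil$ such that
\[
 \ip{\partial^\alpha u_j(z)}{\partial^{\alpha'}u_j(z')}\longrightarrow
 \ip{\partial^\alpha u(z)}{\partial^{\alpha'}u(z')}
 \qquad(|\alpha|,|\alpha'|\le1)
\]
uniformly on $D\times D$. Every bound $|\partial_v\partial_{v'}u_j|\le c$
with fixed $v,v',c$ is inherited by $u$. If $n=2$, then
$\Det D^2u_j\to\Det D^2u$ in distributions.
\end{lemma}

\begin{proof}
The displayed inner products are uniformly bounded and uniformly
Lipschitz, so a subsequence converges uniformly. The limit is a positive
semidefinite kernel on $D\times\{\alpha:|\alpha|\le1\}$. It is therefore
the Gram kernel of vectors $u^\alpha(z)$ in a Hilbert space. The
inequalities
\[
 |u_j(z')-u_j(z)-Du_j(z)(z'-z)|\le C|z'-z|^2,\qquad
 |\partial_{v'}u_j(z+hv)-\partial_{v'}u_j(z)|\le c|h|
\]
involve only these inner products and pass to the limit. The first shows
that $u^\alpha=\partial^\alpha u$ for $u=u^0$. The second is equivalent to
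the stated bound on second derivatives. The last assertion follows from
\eqref{eq:weak}.
\end{proof}

The next estimate concerns a thin rectangle. It shows that $\Det D^2u$
controls how the horizontal acceleration varies between three nearby
lines. Fix a nonzero $\Xi\in C_c^\infty((0,1/2))$ with $0\le\Xi\le1$, and
put $(\alpha_{-1},\alpha_0,\alpha_1)=(1,-2,1)$.

\begin{lemma}\label{lem:thin}
Let $0<\varepsilon\le1$, and suppose that $|D^2u|\le\Lambda$ on a
neighborhood of $[0,1]\times[-\varepsilon,\varepsilon]$. For $a\in\Hil$,
define $V\ge0$ and $N(u,a)$ by
\[
 V^2=\sum_{j=-1}^1\int_0^1|u_{xx}(x,j\varepsilon)-a|^2\,\dd x,\qquad
 N(u,a)=\sum_{j=-1}^1\alpha_j\int_0^1
 \Xi(x)\ip{a}{u_{xx}(x,j\varepsilon)}\,\dd x.
\]
With $Y(y)=\max\{\varepsilon-|y|,0\}$, we have
\[
 \left|N(u,a)-\iint\Xi''(x)Y(y)\Det D^2u\,\dd x\,\dd y\right|
 \le C(V+\varepsilon)(V+\varepsilon^2),
\]
where $C$ depends only on $\Lambda$ and $\Xi$.
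\end{lemma}

\begin{proof}
Let $\Pi$ be the polynomial, affine in each variable separately, that
agrees with $u-\frac12ax^2$ at the four corners. Put
$e=u-\frac12ax^2-\Pi$. The constant $\Pi_{xy}$ is the mean of $u_{xy}$, so
$|\Pi_{xy}|\le\Lambda$. We have
\[
 \Det D^2u=\ip{a}{u_{yy}}+\Det D^2e-2\ip{\Pi_{xy}}{e_{xy}}-|\Pi_{xy}|^2.
\]
Integrate this against $\Xi''Y$. Since
$Y''=\sum_j\alpha_j\delta_{j\varepsilon}$, the first term gives $N(u,a)$.
The last term gives zero. By \eqref{eq:weak}, the two remaining terms give
\begin{equation}\label{eq:four}
\begin{split}
 &-\frac12\sum_j\alpha_j\int\Xi''|e_x(x,j\varepsilon)|^2\,\dd x
 +\iint\Xi'''Y'\ip{e_x}{e_y}\\
 &\qquad-\frac12\iint\Xi''''Y|e_y|^2
 -2\iint\Xi'''Y'\ip{\Pi_{xy}}{e}.
\end{split}
\end{equation}

Put $\rho=V+\varepsilon^2$. On the lines $y=\pm\varepsilon$, the map $e$
vanishes at both endpoints and $e_{xx}=u_{xx}-a$. Hence $|e|,|e_x|\le V$
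on these lines. Since $|e_{yy}|\le\Lambda$, it follows that
$|e|\le C\rho$ and $|e_y|\le C\rho/\varepsilon$ on the whole rectangle.
On the middle line, $e_x$ differs from $e(1,0)-e(0,0)$ by at most $V$.
Thus $|e_x|\le C\rho$ on all three lines. Finally, $|e_{xy}|\le2\Lambda$
gives $|e_x|\le C(V+\varepsilon)$ everywhere.

Now $\int|Y'|=2\varepsilon$ and $\int Y=\varepsilon^2$. The four terms in
\eqref{eq:four} are therefore bounded by constant multiples of $\rho^2$,
$(V+\varepsilon)\rho$, $\rho^2$ and $\varepsilon\rho$, respectively.
\end{proof}

Fix the data of Proposition~\ref{prop:obstruction}. Choose $p\in(0,1)$
with $(1-p)b^2>m^2$, and set
\[
 s=\frac\delta{16},\qquad
 \gamma=p(1-p)s^2\left(\frac{(1-p)b^2}{m^2}-1\right)>0,\qquad
 \beta(t)=\frac\gamma2\left(\frac t{2s}\right)^{2l}.
\]
Here the positive integer $l$ is so large that
$\beta(4s)>\Lambda^2+\mu_0^2$. For a solution $u$ for $w$, define
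\begin{equation}\label{eq:score}
 \Phi=|u_{xx}|^2-(\mu_0+w_{xx})^2-\beta(w_{xx}).
\end{equation}
Always $\Phi\le\Lambda^2$. We will force $\Phi$ to exceed this bound.
The penalty $\beta$ keeps $w_{xx}$ in its permitted range.

A \emph{pattern} is a pair $(W,Z)$, periodic in both $x$ and $y$, of the
following kind. The function $W:\R^2\to\R$ satisfies $|D^2W|\le s$. The set
$Z$ is a union of disjoint bounded open rectangles, finitely many per
period. On each of them, $D^2W$ is a constant matrix $\diag(\tau,0)$.

\begin{lemma}\label{lem:step}
There are constants $c,C,R_0>0$ and patterns $(W_t,Z_t)$, $|t|\le4s$, with
the following property. Let $S$ be an open square of side $r$, and let
$0<L\le r/R_0$. Suppose that \eqref{eq:solution} holds on $S$, with
\[
 D^2w(z)=\diag(t,0)+(D^2W_t)(z/L).
\]
Denote means over $S$ by a bar, and put
\[
 \mu=\mu_0+t,\qquad D_t=c_0+\mu b-\nu^2,\qquad
 E=\bigl|\ip{\overline{u_{xx}}}{\overline{u_{yy}}}
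 -|\overline{u_{xy}}|^2-D_t\bigr|.
\]
Then
\begin{equation}\label{eq:step}
 \esssup_{S\cap LZ_t}\Phi\ge
 |\overline{u_{xx}}|^2-\mu^2-\beta(t)+2c-C\left(E+\frac Lr\right).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ by $L^{-2}u(L\,\cdot)$, we may assume that $L=1$ and that $r$
is large. Put $a=\overline{u_{xx}}$ and $h=u_{xx}-a$.

We use the following observation twice. The mean of $u_{xy}$ or $u_{yy}$
along a vertical segment crossing $S$ is $r^{-1}$ times a difference of two
values of $u_x$ or $u_y$. It is therefore a bounded $C/r$-Lipschitz
function of $x$. Its average over a fixed periodic set of values of $x$, of
positive measure, differs from its full average by $O(1/r)$. The same
holds for the horizontal means of $u_{xx}$, as functions of $y$.

\smallskip
\emph{Case 1: $|t|\le s$.} Let $W_t=W(x)$ be $1$-periodic, with
$W''=(1-p)s$ on $(0,p)$ and $W''=-ps$ on $(p,1)$. Let $Z_t$ consist of the
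integer translates of $(0,p)\times(0,1)$ and $(p,1)\times(0,1)$. This set
has full measure.

Let $J$ be the part of $S$ where $W''>0$. On $J$, equation
\eqref{eq:solution} reads
\[
 D_t+(1-p)sb=\ip{h}{u_{yy}}+\ip{a}{u_{yy}}-|u_{xy}|^2.
\]
Average over $J$. The observation, Jensen's inequality and
$|u_{yy}|\le m$ give
\[
 (1-p)sb\le\frac m{|J|}\int_J|h|+E+\frac Cr.
\]
Since $|J|/|S|=p+O(1/r)$, we obtain
\[
 \overline{|u_{xx}|^2}=|a|^2+\overline{|h|^2}
 \ge|a|^2+p(1-p)^2s^2\frac{b^2}{m^2}-C\left(E+\frac1r\right).
\]
The mean of $(\mu+W'')^2$ is $\mu^2+p(1-p)s^2+O(1/r)$. Also
$\beta(t+W'')\le\gamma/2$, because $|t+W''|\le2s$. Hence
\[
 \overline\Phi\ge|a|^2-\mu^2+\frac\gamma2-C\left(E+\frac1r\right).
\]
As $\beta(t)\ge0$, this proves \eqref{eq:step} whenever $2c\le\gamma/2$.

\smallskip
\emph{Case 2: $s<|t|\le4s$.} Let $X$ be $1$-periodic, with $X''=1$ on
$(0,1/2)$ and $X''=-1$ on $(1/2,1)$. Let $\omega$ be smooth and
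$2$-periodic, with $\omega=(-1)^i$ on $[i-1/4,i+1/4]$ for every integer
$i$. Set
\[
 W_t=W=\sigma\varepsilon^2X(x)\omega(y/\varepsilon).
\]
Fix $\sigma>0$ so that $|D^2W|\le s$ for all $0<\varepsilon\le1$. The
number $\varepsilon$ is chosen below; until then, constants do not depend
on it. Let $Z_t$ consist of the rectangles on which $X''$ is constant and
$|y/\varepsilon-i|<1/4$ for some integer $i$. On each of them,
$D^2W=\diag(\pm\sigma\varepsilon^2,0)$.

Consider a cell
$[k,k+1]\times[y_*-\varepsilon,y_*+\varepsilon]\subset S$, where $k$ is an
integer and $y_*\in2\varepsilon\mathbb Z+(-\varepsilon/4,\varepsilon/4)$.
Its three lines $y=y_*+j\varepsilon$ lie in $Z_t$, apart from finitely many
points. For $|\theta|\le1/4$, define a probability average on these lines by
\[
 \mathbb Ef=\frac13\sum_{j=-1}^1\int_0^1
 \bigl(1+\theta\alpha_j\Xi(x)\bigr)f(k+x,y_*+j\varepsilon)\,\dd x.
\]
The weights in parentheses are at least $1/2$. Direct computation gives
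\begin{equation}\label{eq:drift}
 \mathbb EW_{xx}=-c_1\theta\varepsilon^2,\qquad
 c_1=\tfrac43\sigma\int\Xi>0.
\end{equation}

Apply Lemma~\ref{lem:thin} on this cell to $(u,a)$ and to $(\phi,\mu)$,
where $\phi=\frac12\ip{Bz}{z}+w$ is scalar. The quantity $V$ for $\phi$ is
$\sqrt3\,\sigma\varepsilon^2$. The two Hessian determinants differ by the
constant $c_0$, which integrates to zero against $\Xi''Y$. With $V$ now
referring to $u$, we get
\begin{equation}\label{eq:noise}
 |N(u,a)-N(\phi,\mu)|\le C(V^2+\varepsilon V+\varepsilon^3).
\end{equation}
Let $\widehat h$ be the unweighted mean of $h$ on the three lines. Since
$\sum\alpha_j=0$ and $W_{xx}$ has mean zero on each line,
\[
 \mathbb E\ip ah=\ip a{\widehat h}+\frac\theta3N(u,a),\qquad
 \mathbb E(\mu W_{xx})=\frac\theta3N(\phi,\mu),\qquad
 \mathbb E|h|^2\ge\frac{V^2}6.
\]
Take $\theta=\theta_0\operatorname{sign}t$, with $\theta_0>0$. Taylor's
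formula and \eqref{eq:drift} give
\[
 \mathbb E\beta(t+W_{xx})\le
 \beta(t)-\beta'(s)c_1\theta_0\varepsilon^2+C\varepsilon^4.
\]
Expand \eqref{eq:score} and use \eqref{eq:noise}. This yields
\[
 \mathbb E\Phi\ge|a|^2-\mu^2-\beta(t)+2\ip a{\widehat h}
 +\beta'(s)c_1\theta_0\varepsilon^2+\frac{V^2}6
 -C\theta_0(V^2+\varepsilon V)-C\varepsilon^3.
\]
If $C\theta_0\le1/12$, the terms containing $V$ have sum at least
$-C'\theta_0^2\varepsilon^2$. Choose first $\theta_0$ and then
$\varepsilon$ so small that
\[
 \mathbb E\Phi\ge|a|^2-\mu^2-\beta(t)+2\ip a{\widehat h}+c_2,\qquad
 c_2=\tfrac12\beta'(s)c_1\theta_0\varepsilon^2.
\]
These choices do not depend on $t$, $u$ or the cell.

Finally, average over all permitted $k$ and $y_*$. The mean of $h$ over
$S$ is zero, so the observation shows that the average of $\widehat h$ is
$O(1/r)$. The resulting probability measure is absolutely continuous and
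concentrated on $S\cap Z_t$. This proves \eqref{eq:step}, and we may take
$2c=\min\{\gamma/2,c_2\}$ in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Suppose that every $w\in C_c^\infty(Q)$ with $|D^2w|\le\delta$ has a
solution. Adding an affine map to a solution does not affect
\eqref{eq:solution}, so Lemma~\ref{lem:compact} applies to sequences of
solutions. By mollification and \eqref{eq:weak}, every compactly supported
$C^{1,1}$ function $w$ with $|D^2w|\le\delta$ then has a solution as well.

Call $(w,Z)$ \emph{admissible} if $w$ is such a function and $Z\subset Q$
is a nonempty finite union of disjoint open rectangles, on each of which
$D^2w$ is a constant matrix $\diag(t,0)$. Define
\[
 T(w,Z)=\inf_u\ \esssup_Z\Phi,
\]
where $u$ ranges over the solutions for $w$. Then $T(w,Z)\le\Lambda^2$ and
$T(0,Q)\ge-\mu_0^2$. We show that any admissible pair with
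$T=T(w,Z)\ge-\mu_0^2$ can be replaced by one whose value is at least $T+c$.
Finitely many repetitions will give a contradiction.

On a rectangle with $|t|\ge4s$, every solution has
$\Phi\le\Lambda^2-\beta(4s)<-\mu_0^2$. We may delete these rectangles
without changing $T$. For each remaining rectangle $R$, with value $t(R)$,
and for small $L>0$, choose $\zeta_{R,L}\in C_c^\infty(R)$ with values in
$[0,1]$. We require it to equal one at distance at least $\sqrt L$ from
$\partial R$, and to satisfy $|D^i\zeta_{R,L}|\le CL^{-i/2}$ for $i=1,2$.
Set
\[
 w_L(z)=w(z)+\sum_R\zeta_{R,L}(z)L^2W_{t(R)}(z/L).
\]
On each $R$, we have $|D^2w_L|\le5s+O(\sqrt L)\le\delta$. Let $Z_L$ be the
union, over all $R$, of the rectangles of $LZ_{t(R)}$ on which
$\zeta_{R,L}=1$. For small $L$, the pair $(w_L,Z_L)$ is admissible.
Moreover, $w_L\to w$ in $C^1$.

Suppose that $T(w_L,Z_L)<T+c$ for a sequence $L\to0$. Choose solutions
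$u_L$ for $w_L$ with $\Phi\le T+c$ almost everywhere on $Z_L$.
Lemma~\ref{lem:compact} and \eqref{eq:weak} give a limit $u$, which is a
solution for $w$. Apply Lemma~\ref{lem:step} to $u_L$ on a fixed square $S$
with closure in $R$. The means of second derivatives over $S$ are boundary
integrals of first derivatives, so their inner products converge. With
$t=t(R)$, and with $E$ computed for $u$, we obtain
\[
 T+c\ge|\overline{u_{xx}}|^2-(\mu_0+t)^2-\beta(t)+2c-CE.
\]
Shrink $S$ to a Lebesgue point of $D^2u$ at which \eqref{eq:solution}
holds. Then $E\to0$. Thus $u$ has $\Phi\le T-c$ almost everywhere on $Z$,
contrary to the definition of $T$. Hence $T(w_L,Z_L)\ge T+c$ for small $L$,
as required.
\end{proof}

\section{Generic immersions}\label{sec:generic}

A blow-up on a two-dimensional slice transfers the obstruction to
immersions of any dimension and codimension.

\begin{lemma}\label{lem:local}
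Let $D\subset\R^n$ be an open ball, let $F\in C^2(D,\R^q)$, and let
$\Lambda>0$. Suppose that $0<m<|\partial_v^2F(x_0)|$ for some $x_0\in D$
and $v\in\R^n$. There are maps $\psi\in C_c^\infty(D,\R^q)$ of arbitrarily
small $C^2$ norm such that no $F':D\to\Hil$ with
\begin{equation}\label{eq:competitor}
 |D^2F'|\le\Lambda,\qquad|\partial_v^2F'|\le m
\end{equation}
induces the same metric as $F+\psi$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(x,y,z')$ in which $x_0=0$ and $v=\partial_y$,
and adjust $\Lambda$ accordingly. Let $\Pi(x,y)$ be the quadratic term of
the Taylor expansion of $F(x,y,0)$ at the origin. Put
\[
 \eta=\frac{\Pi_{yy}}{|\Pi_{yy}|},\qquad B=D^2\ip\eta\Pi,\qquad
 c_0=\Det D^2\bigl(\Pi-\ip\eta\Pi\eta\bigr).
\]
The entry $b$ of $B$ is $|\Pi_{yy}|>m$. Given $\delta>0$, take $w$ from
Proposition~\ref{prop:obstruction}. Fix $\zeta\in C_c^\infty(\R^{n-2})$
with $\zeta(0)=1$, and define
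\[
 \psi_\ell=\ell^2w(x/\ell,y/\ell)\,\zeta(z'/\ell)\,\eta.
\]
For small $\ell$, this map is supported in $D$ and has $C^2$ norm at most
$C\delta$, with $C$ independent of $\delta$ and $\ell$.

Suppose that, for a sequence $\ell\to0$, some $F'_\ell$ satisfies
\eqref{eq:competitor} and induces the same metric as $F+\psi_\ell$. The
bounds \eqref{eq:competitor} are Lipschitz bounds for first derivatives, so
they persist on the plane $z'=0$. Define
$u_\ell(x,y)=\ell^{-2}F'_\ell(\ell x,\ell y,0)$ on $Q$, and subtract its
first-order Taylor polynomial at the center. By \eqref{eq:weak}, the
restrictions of $F'_\ell$ and $F+\psi_\ell$ to the plane have the same
$\Det D^2$. Since $D^2F$ is continuous,
\[
 \Det D^2u_\ell\longrightarrow\Det D^2(\Pi+w\eta)=c_0+\det(B+D^2w)
\]
uniformly. Lemma~\ref{lem:compact} now produces a solution for $w$, a
contradiction. Thus $\psi_\ell$ has the required property for small $\ell$.
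\end{proof}

If a $C^{1,1}$ immersion $F'$ induces a $C^1$ metric $g$, then
$\ip{\partial_i\partial_jF'}{\partial_kF'}$ is the Christoffel symbol of
the first kind. Consequently, in any chart,
\begin{equation}\label{eq:split}
 \partial_v^2F'=A_{F'}(v,v)+\dd F'(\Gamma(v,v)),\qquad
 |\partial_v^2F'|^2=|A_{F'}(v,v)|^2+|\Gamma(v,v)|_g^2
\end{equation}
almost everywhere. Here $\Gamma$ is continuous and depends only on $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a countable atlas. Consider a coordinate ball $D$ with rational center
and radius and with closure in its chart, a vector $v\in\mathbb Q^n$,
rationals $0<m<m'$, and a positive integer $\Lambda$. Let $\mathcal B$ be
the set of $C^2$ immersions $F$ such that $|\partial_v^2F|\ge m'$ on $D$
and some $F':D\to\Hil$ satisfying \eqref{eq:competitor} induces the same
metric as $F$ on $D$.

By Lemma~\ref{lem:compact}, this is a closed condition on
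$F|_{\overline D}$ in $C^2(\overline D,\R^q)$. Hence $\mathcal B$ is
closed, and it has empty interior by Lemma~\ref{lem:local}. Let $\G(M,q)$
be the complement of these countably many sets.

Suppose that \eqref{eq:main} fails for $F$, $F'$, $V$ and $x$. Work in a
chart about $x$, and put $v=V(x)$. The derivatives $D^2F'$ are locally
bounded, and $V$, $\Gamma$ and $D^2F$ are continuous. Thus
\eqref{eq:split} gives numbers $0<m<m'$ with
\[
 |\partial_v^2F'|\le m<m'\le|\partial_v^2F|
\]
almost everywhere near $x$. After a small change, we may take $v$, $m$ and
$m'$ rational. Then $F$ lies in one of the sets $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:egregium}]
Put $\Sigma=G_{F'}-G_F$. By \eqref{eq:split} and polarization,
\[
 \Sigma_{ijkl}=\ip{F'_{ij}}{F'_{kl}}-\ip{F_{ij}}{F_{kl}},
\]
where subscripts on maps denote partial derivatives. For every $C^{1,1}$
map $f$, we have the distributional identity
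\begin{equation}\label{eq:gauss}
 \ip{f_{ij}}{f_{kl}}-\ip{f_{il}}{f_{kj}}
 =\partial_l\ip{f_{ij}}{f_k}-\partial_j\ip{f_{il}}{f_k}.
\end{equation}
Its right side depends only on the induced metric. Hence $\Sigma$ is
symmetric in $j$ and $l$, and therefore totally symmetric. The mean of
$\Sigma(v,v,v,v)$ over the unit sphere of a tangent space is
\[
 \frac3{n(n+2)}\sum_{i,j}\Sigma(e_i,e_i,e_j,e_j)
 =\frac{3n}{n+2}\bigl(|H_{F'}|^2-|H_F|^2\bigr),
\]
where $(e_i)$ is an orthonormal basis. The integrand is nonnegative by
Theorem~\ref{thm:main}. Thus $|H_F|\le|H_{F'}|$, with equality exactly when
$\Sigma=0$.

It follows that $G_F(x)$ is the common value of $G_{F'}(x)$ over all local
$C^2$ isometric immersions that minimize $|H_{F'}(x)|$. This description
involves only the metric. For the last assertion, apply the inequality in
both directions.
\end{proof}

\section{The distance formula}\label{sec:formula}

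We compare curvature bounds with the chord inequalities
\begin{equation}\label{eq:chord}
 d(x,y)^2-\frac{k^2}{12}d(x,y)^4\le|F(x)-F(y)|^2\le d(x,y)^2.
\end{equation}
The first lemma adapts the duality argument of \cite{LLR}.

\begin{lemma}\label{lem:duality}
A separable metric space $X$ has a map into a Hilbert space satisfying
\eqref{eq:chord} if and only if $\K(X)\le k$.
\end{lemma}

\begin{proof}
If $P$ is symmetric and its rows sum to zero, then
\begin{equation}\label{eq:schoenberg}
 \sum_{i,j}P_{ij}|p_i-p_j|^2=-2\sum_{i,j}P_{ij}\ip{p_i}{p_j}
\end{equation}
for all vectors $p_i$. For positive semidefinite $P$, the right side is
nonpositive. Taking $p_i=F(x_i)$ shows that \eqref{eq:chord} implies
\eqref{eq:K}.

Conversely, suppose that $\K(X)\le k$, and fix finitely many points $x_i$.
Write $d_{ij}=d(x_i,x_j)$. The squared distance matrices $(|p_i-p_j|^2)$
form a closed convex cone \cite{Schoenberg}. The symmetric matrices with
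entries in $[d_{ij}^2-k^2d_{ij}^4/12,\ d_{ij}^2]$ form a compact convex
set. If these sets were disjoint, some functional
$(D_{ij})\mapsto\sum_{i\ne j}P_{ij}D_{ij}$, with $P$ symmetric, would be
nonpositive on the first and positive on the second. Choose the diagonal
of $P$ so that its rows sum to zero. Then $P$ is positive semidefinite by
\eqref{eq:schoenberg}. The minimum of the functional on the second set is
the left side of \eqref{eq:K} minus the right side. This is a
contradiction.

Thus every finite subset has a map satisfying \eqref{eq:chord}. Send a
fixed base point to zero, and apply a diagonal argument to the Gram
matrices of a countable dense subset. The resulting map extends to $X$ by
continuity.
\end{proof}

For a $C^1$ metric, nearby points are joined by minimizing curves, and so
are all pairs of points if the metric is complete. Unit-speed minimizers
are $C^2$ and satisfy the geodesic equation; see \cite{SS}.

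\begin{lemma}\label{lem:chord}
Let $g$ be a $C^1$ metric on $M$, let $U\subset M$ be open, and let
$F:U\to\Hil$.
\begin{enumerate}
\item[(i)] If $F$ is a $C^{1,1}$ isometric immersion with $\kappa(F)\le k$,
then \eqref{eq:chord} holds for the endpoints of every minimizer contained
in $U$.
\item[(ii)] If \eqref{eq:chord} holds on $U$, then $F$ is a $C^{1,1}$
isometric immersion with $\kappa(F)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a $C^1$ isometric immersion and $\xi:[0,d]\to U$ a unit-speed
minimizer. The vector $T=(F\circ\xi)'$ has unit length, so
\begin{equation}\label{eq:arc}
 |F(\xi(d))-F(\xi(0))|^2
 =d^2-\frac12\int_0^d\!\!\int_0^d|T(t)-T(t')|^2\,\dd t\,\dd t'.
\end{equation}

For (i), mollify $F$ in a chart. Since $g$, $\Gamma$ and $\dd F$ are
continuous, \eqref{eq:split} shows that the mollifications $f$ satisfy
\[
 |\partial_v^2f-\dd f(\Gamma(v,v))|\le k+o(1)\qquad(|v|_g=1)
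\]
locally uniformly. The geodesic equation and passage to the limit show that
$T$ is $k$-Lipschitz. Now \eqref{eq:chord} follows from \eqref{eq:arc},
because $\iint(t-t')^2=d^4/6$.

For (ii), work in a small coordinate ball. Let $x'$ be the midpoint of a
minimizer of length $d$ from $x-h$ to $x+h$. Minimizers have bounded
coordinate acceleration, so $|x'-x|\le C|h|^2$. The parallelogram law and
\eqref{eq:chord} give
\[
 |F(x+h)+F(x-h)-2F(x')|^2\le k^2d^4/12.
\]
Since $F$ is Lipschitz, its second differences are $O(|h|^2)$. Hence
$\ip Fe$ has a Lipschitz gradient, with one bound for all unit vectors
$e\in\Hil$. Thus $F$ is $C^{1,1}$. It is isometric because
$|F(x)-F(y)|/d(x,y)\to1$ as $y\to x$.

By Rademacher's theorem, which holds for Hilbert-valued maps, $\dd F$ is
differentiable at almost every $x$. Fix such a point and a unit vector $v$.
Along a minimizer of length $d$ from $x$ to $x+hv$, as $h\downarrow0$,
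\[
 T(t)-T(0)=tA_F(v,v)+o(d)
\]
uniformly in $t$. The right side of \eqref{eq:arc} is therefore
$d^2-|A_F(v,v)|^2d^4/12+o(d^4)$. Comparison with \eqref{eq:chord} gives
$|A_F(v,v)|\le k$.
\end{proof}

For part (b) of Theorem~\ref{thm:formula}, we must pass from Hilbert-valued
$C^{1,1}$ maps to smooth finite-dimensional ones without losing the
constant. Mollification alone controls the induced metric too weakly for
Nash's theorem. We correct this by averaging over diffeomorphisms, as in
de~Rham's regularization \cite{deRham}. For a smooth map $f$ on $(M,g)$,
write $g_f$ for its induced symmetric tensor, and put
\[
 [f]=\sup_{|v|_g=1}|\nabla^2f(v,v)|.
\]
The Hessian is always taken with respect to $g$. If $g_f=g$, then
$[f]=\kappa(f)$.

\begin{lemma}\label{lem:smooth}
Let $(M,g)$ be smooth and closed, and let $F:M\to\Hil$ be a $C^{1,1}$
isometric immersion with $\kappa(F)\le k$. For every $\epsilon>0$, there is
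a smooth map $f$ into a finite-dimensional Euclidean space with
$[f]\le k+\epsilon$ and $\|g_f-g\|_{C^3}\le\epsilon$.
\end{lemma}

\begin{proof}
Mollify $F$ in finitely many charts, as in Lemma~\ref{lem:chord}, and glue
with a partition of unity. The terms containing derivatives of the
partition tend to zero, since the local approximations converge to $F$ in
$C^1$. Then project orthogonally onto large finite-dimensional subspaces.
Projection does not increase $[\,\cdot\,]$, and the projections converge
uniformly on compact subsets of the separable closed span of $F(M)$. We
obtain smooth finite-dimensional maps $f_j$ with
\[
 [f_j]\le k+o(1),\qquad g_{f_j}\to g\quad\text{uniformly}.
\]

Choose vector fields $X_1,\dots,X_N$ that span every tangent space, and put
$\psi_z=\exp(z_1X_1)\circ\dots\circ\exp(z_NX_N)$. Let $\rho$ be a smooth
probability density supported near $0\in\R^N$. On symmetric two-tensors,
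define
\[
 \mathcal Sh=\int\rho(z)\,\psi_z^*h\,\dd z.
\]
The maps $z\mapsto\psi_z(x)$ are submersions near zero. Using $\psi_z(x)$
as part of the integration variable shows that $\mathcal S$ has a smooth
kernel. In particular, it is continuous from $C^0$ to $C^3$.

Choose the support of $\rho$ so small that
$\|\mathcal Sg-g\|_{C^3}\le\epsilon/3$ and that
$[f_j\circ\psi_z]\le k+\epsilon$ for all $z$ in the support and all large
$j$. The second requirement can be met because $\psi_z$ tends to the
identity in $C^2$ and the $\dd f_j$ are uniformly bounded. Next fix a large
$j$ with $\|\mathcal Sg_{f_j}-\mathcal Sg\|_{C^3}\le\epsilon/3$. Finally,
approximate $\mathcal Sg_{f_j}$ within $\epsilon/3$ in $C^3$ by a finite
convex combination $\sum_ap_a\psi_{z_a}^*g_{f_j}$, with $z_a$ in the
support of $\rho$. The map $f=(\sqrt{p_a}\,f_j\circ\psi_{z_a})_a$ has the
required properties.
\end{proof}

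We use the Nash--G\"unther theorem in the following form
\cite{Nash,Gunther}. A smooth closed Riemannian manifold $(M,g)$ has a
smooth isometric embedding into some Euclidean space that is \emph{free},
meaning that its first and second partial derivatives are linearly
independent at every point. If $f_0$ is any such embedding, then every
smooth metric sufficiently close to $g$ in $C^3$ is induced by a smooth
embedding as close to $f_0$ in $C^2$ as we wish.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Part (a) follows from Lemmas~\ref{lem:duality} and~\ref{lem:chord}.

For (b), part (a) shows that every isometric embedding has
$\kappa\ge k:=\K(M)$. Fix a free isometric embedding $f_0$ and
$0<\tau<1$. By (a) and Lemma~\ref{lem:smooth}, there is a smooth
finite-dimensional map $f$ with $[f]\le k+\tau$ such that
\[
 g_1=g+\frac{1-\tau}\tau(g-g_f)
\]
is as close to $g$ in $C^3$ as we wish. Hence $g_1$ is induced by a smooth
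free embedding $f_1$ with $[f_1]\le[f_0]+1$. The map
$F_\tau=(\sqrt{1-\tau}\,f,\sqrt\tau\,f_1)$ is a smooth free embedding that
induces $g$, and
\[
 \kappa(F_\tau)^2\le(k+\tau)^2+\tau([f_0]+1)^2.
\]
Let $\tau\to0$.

For (c), let $r$ be small. Any two points of $B(x,r)$ are joined by a
minimizer in $B(x,2r)$. Lemmas~\ref{lem:duality} and~\ref{lem:chord} give
\[
 \K(B(x,r))\le\kappa(F|_{B(x,2r)}).
\]
They also give a $C^{1,1}$ isometric immersion $F'$ of $B(x,r)$ with
$\kappa(F')\le\K(B(x,r))$. Theorem~\ref{thm:main}, applied to $F'$, yields
$|A_F(v,v)|\le\K(B(x,r))$ for all unit $v\in T_xM$. Let $r\to0$ and use the
continuity of $A_F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:yau}]
For a $C^{1,1}$ isometric immersion of a smooth metric, \eqref{eq:gauss}
gives the Gauss equation almost everywhere. Its contraction is
$\Scal=n^2|H_F|^2-|A_F|^2$. Under the scalar curvature bound, $H_F$ is
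therefore bounded if and only if $\kappa(F)<\infty$. Apply
Theorem~\ref{thm:formula}(a).
\end{proof}

\section{Smooth metrics and the scope of the results}\label{sec:scope}

The perturbations in Lemma~\ref{lem:local} are smooth. This gives a version
of Theorem~\ref{thm:main} for smooth submanifolds, with an arbitrarily
small loss in the constant.

\begin{proposition}\label{prop:smooth}
Let $F_0:M\to\R^q$ be a smooth immersion, let $U\subset M$ be open, and let
$0<k<\kappa(F_0|_U)$. There are smooth immersions $F$, arbitrarily close to
$F_0$ in $C^2$ and equal to $F_0$ outside a compact subset of $U$, such
that every $C^{1,1}$ isometric immersion $F':(U,g_F)\to\Hil$ has
$\kappa(F')>k$.
\end{proposition}

\begin{proof}
Choose $x_0\in U$, a unit vector $v\in T_{x_0}M$ and a number $m$ with
$k<m<|A_{F_0}(v,v)|$. Use normal coordinates for $g_{F_0}$ at $x_0$. On a
sufficiently small coordinate ball $D\subset U$, and for all $F$ close to
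$F_0$ in $C^2$, the metric $g_F$ is close to the identity and its
Christoffel symbols are close to zero. By \eqref{eq:split} and
polarization, an isometric immersion $F'$ with $\kappa(F')\le k$ would
satisfy \eqref{eq:competitor} for a fixed $\Lambda$. Take $F=F_0+\psi$,
with $\psi$ given by Lemma~\ref{lem:local} for $F_0$.
\end{proof}

The next corollary recovers the negative answer to Yau's problem in
\cite{Cheng}.

\begin{corollary}\label{cor:cheng}
For every $n\ge2$, there is a smooth immersion $F:\R^n\to\R^{n+1}$ whose
induced metric is complete, has $|\Rm|\le1$ and injectivity radius at least
one, and has no $C^{1,1}$ isometric immersion into a Hilbert space with
bounded mean curvature.
\end{corollary}

\begin{proof}
Let $\xi$ be a unit-speed plane curve with curvature $t$ at time $t$. The
cylinder $F_0(x)=(\xi(x_1),x_2,\dots,x_n)$ induces the Euclidean metric.
For each $j\ge1$, apply Proposition~\ref{prop:smooth} with $k=j$ in the
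unit ball centered at $(4j,0,\dots,0)$. These balls are disjoint and form a
locally finite family.

The induced metric depends continuously, in $C^1$, on the immersion in
$C^2$. By the Gauss equation, so does its curvature in $C^0$. Given
$\epsilon>0$, we may therefore arrange that the resulting metric is within
$\epsilon$ of the Euclidean metric in $C^1$ and has $|\Rm|\le\epsilon$.
For small $\epsilon$, it is complete and has no conjugate points at
distance at most one. Its unit-speed geodesics have coordinate acceleration
$O(\epsilon)$, so it has no geodesic loops of length at most two.
Klingenberg's lemma \cite[Chapter~5]{CheegerEbin} gives the bound on the
injectivity radius.

Every $C^{1,1}$ isometric immersion has $\kappa>j$ for all $j$. Thus
$\K=\infty$, and Corollary~\ref{cor:yau} applies.
\end{proof}

\begin{remark}\label{rem:smooth}
Theorem~\ref{thm:main} fails in the $C^\infty$ topology. Let $F_0$ be a
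smooth immersion of a closed manifold with $\kappa(F_0)>\K(M,g_{F_0})$.
Such an immersion is obtained from any given one by rolling up the ambient
space sufficiently tightly. The proof of Theorem~\ref{thm:formula}(b) gives
a free embedding with the same metric and smaller $\kappa$. By the
Nash--G\"unther theorem, every smooth immersion close to $F_0$ in $C^4$ also
has an isometric copy with smaller $\kappa$.
\end{remark}

\begin{remark}
Two questions are not settled here. First, Corollary~\ref{cor:egregium}
determines the second fundamental form but not the normal connection. We do
not prove that a generic $C^2$ submanifold of arbitrary codimension is
determined up to congruence. Second, for noncompact manifolds,
Corollary~\ref{cor:yau} is a criterion for Hilbert targets. The condition
$\K(M)<\infty$ is necessary for the finite-dimensional embeddings in Yau's
problem, but we do not characterize when the target can be taken
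finite-dimensional.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Allendoerfer}
Carl B. Allendoerfer, \emph{Rigidity for spaces of class greater than one},
Amer. J. Math. \textbf{61} (1939), 633--644.

\bibitem{BBG}
Eric Berger, Robert Bryant, and Phillip Griffiths, \emph{The Gauss equations
and rigidity of isometric embeddings}, Duke Math. J. \textbf{50} (1983),
803--892.

\bibitem{BK}
Dmitri Burago and Bruce Kleiner, \emph{Separated nets in Euclidean space and
Jacobians of biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998),
273--282.

\bibitem{CheegerEbin}
Jeff Cheeger and David G. Ebin, \emph{Comparison theorems in Riemannian
geometry}, North-Holland, 1975.

\bibitem{Cheng}
Haoxuan Cheng, \emph{Bounded curvature manifolds without Euclidean isometric
immersions of bounded mean curvature}, arXiv:2609.19168.

\bibitem{ChengRicci}
Haoxuan Cheng, \emph{A counterexample to Yau's bounded-mean-curvature
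embedding question}, arXiv:2610.00153.

\bibitem{ChodoshLi}
Otis Chodosh and Chao Li, \emph{Immersions with small normal curvature},
arXiv:2602.15728.

\bibitem{deRham}
Georges de Rham, \emph{Differentiable manifolds}, Springer, 1984.

\bibitem{DKK}
Michael Dymond, Vojt\v ech Kalu\v za, and Eva Kopeck\'a, \emph{Mapping $n$
grid points onto a square forces an arbitrarily large Lipschitz constant},
Geom. Funct. Anal. \textbf{28} (2018), 589--644.

\bibitem{Gromov}
Misha Gromov, \emph{Isometric immersions with controlled curvatures},
arXiv:2212.06122.

\bibitem{Gunther}
Matthias G\"unther, \emph{On the perturbation problem associated to isometric
embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. \textbf{7}
(1989), 69--77.

\bibitem{Hirsch}
Morris W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Iwaniec}
Tadeusz Iwaniec, \emph{On the concept of the weak Jacobian and Hessian},
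Papers on analysis, Rep. Univ. Jyv\"askyl\"a \textbf{83} (2001), 181--205.

\bibitem{LLR}
Nathan Linial, Eran London, and Yuri Rabinovich, \emph{The geometry of graphs
and some of its algorithmic applications}, Combinatorica \textbf{15} (1995),
215--245.

\bibitem{McMullen}
Curtis T. McMullen, \emph{Lipschitz maps and nets in Euclidean space},
Geom. Funct. Anal. \textbf{8} (1998), 304--314.

\bibitem{Nash}
John Nash, \emph{The imbedding problem for Riemannian manifolds},
Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{Petrunin}
Anton Petrunin, \emph{Tubed embeddings}, arXiv:2402.16195.

\bibitem{SS}
Clemens S\"amann and Roland Steinbauer, \emph{On geodesics in low regularity},
J. Phys. Conf. Ser. \textbf{968} (2018), 012010.

\bibitem{Schoenberg}
Isaac J. Schoenberg, \emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{Takac}
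Jakub Tak\'a\v c, \emph{Failure of Lang's flat chain conjecture and
non-regularity of the prescribed Jacobian equation}, preprint, 2025.

\bibitem{Yau}
Shing-Tung Yau, \emph{Problem section}, Seminar on Differential Geometry,
Ann. of Math. Stud., vol.~102, Princeton Univ. Press, 1982, pp.~669--706.

\end{thebibliography}
\end{document}
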